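\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\myparagraph}[1]{\par\medskip\noindent\textbf{#1.}}

\title{A Simpler Encoding for Order-Preserving Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoding answers a fixed family of queries about some data without having
to keep the data. Gagie, Manzini and Venturini gave one for order-preserving
matching, in which only the relative order of the characters matters, so that
$2,7,4,4$ matches $1,9,5,5$. They proved that, for any string $S[1..n]$ and
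any constant $c\ge 1$, $\Oh{n\log\log n}$ bits suffice to count the
occurrences of a pattern of length $m\le\log^c n$, and to locate one of them,
in $\Oh{m}$ time. We give a simpler proof of this theorem. Our index consists
of two hash tables, and a query is one loop that repeatedly deletes the last
character of the pattern or prepends a new one. We need no suffix array, weak
prefix search, monotone hashing or packed strings. The position we return is
always that of the leftmost occurrence.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When a dataset is large and the questions we will ask about it are known in
advance, much of the information in it may be irrelevant. A data structure
that takes advantage of this, by preserving the answers but not necessarily
the data, is known as an \emph{encoding}~\cite{Raman}. Encodings can be
asymptotically smaller than any representation of their input.

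This paper concerns encodings for \emph{order-preserving pattern matching}.
Strings $X[1..k]$ and $Y[1..k]$ \emph{match} if
$X[a]\le X[b]\Leftrightarrow Y[a]\le Y[b]$ for all $a$ and $b$. A pattern
$P[1..m]$ \emph{occurs} at position $i$ of a text $S[1..n]$ if it matches
$S[i..i+m-1]$. For instance, $3,1,2$ occurs in $2,7,4,4,9,1,5,8,3,6$ at
positions $5$ and $8$. Such queries look for a trend in a numerical series
while ignoring its scale.

Storing $S$ can require $\Omega(n\log n)$ bits. Gagie, Manzini and
Venturini~\cite{GMV} showed that, for patterns of polylogarithmic length,
$\Oh{n\log\log n}$ bits are enough to count the occurrences and locate one in
$\Oh{m}$ time. Their proof finds a range in a sampled suffix array by weak
prefix search and then steps backward to a sample. Each step rewrites a packed
rank encoding using word parallelism, evaluates a monotone minimal perfect
hash function on it, and answers a rank query on a bit vector.

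We prove the same theorem from two observations. First, we can follow the
\emph{leftmost} occurrence of the pattern instead of a cell of a suffix array.
Prepending the character that precedes this occurrence moves it left by
exactly one position. Deleting the last character leaves it in place, except
for $\Oh{n}$ special strings, and only those need instructions on what to
prepend. Second, if we represent a string by the list of its positions in
sorted order, then both operations change only a constant number of links, so
a fingerprint can be updated in constant time. Searching, counting and
locating then become a single loop of at most $3m$ constant-time rounds.

Section~\ref{sec:previous} describes earlier work and what we take from it,
and Section~\ref{sec:background} states the two standard data structures we
use. Section~\ref{sec:checking} shows how to check a candidate position.
Section~\ref{sec:index} presents the loop that finds the candidate, and
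Section~\ref{sec:fast} implements it, proving the main result,
Theorem~\ref{thm:main}. For completeness, Section~\ref{sec:lower} recalls why
the space cannot be reduced.

\section{Previous Work}
\label{sec:previous}

The problem is due to Kubica et al.~\cite{Kubica} and Kim et al.~\cite{Kim},
who studied algorithms that scan the text. Crochemore et al.~\cite{Crochemore}
indexed it with an order-preserving suffix tree of $\Oh{n\log n}$ bits. For an
alphabet of size $\sigma$, Ganguly et al.~\cite{Ganguly} later obtained
$\Oh{n\log\sigma}$ bits at the cost of polylogarithmic overheads in the query
time, and Kim and Cho~\cite{KimCho} gave a simpler index whose space is
compact in the average case. These indexes allow patterns of any length, and
so need $\Omega(n\log n)$ bits in the worst case over large alphabets. We know
of no proof of Theorem~\ref{thm:main} other than that of~\cite{GMV}.

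We keep several ideas from~\cite{GMV}: checking a candidate against ranks in
overlapping windows, sorting the pattern with the structure of P\u{a}tra\c{s}cu
and Thorup, tabulating short patterns, and stepping backward to a sample, as
in the FM-index~\cite{FM}, with the help of stored information about the
preceding character. We prove everything we need about them here.

The other ingredients also have precedents. Our representation of a string is
essentially the signature of Gawrychowski and Uzna\'nski~\cite{GU}, who
observed that it changes in few places when a window slides. We fingerprint it
in the manner of Karp and Rabin~\cite{KR}. Belazzougui et al.~\cite{BGMP}
represent a de Bruijn graph by hashing its nodes, which are strings of one
fixed length, and storing short pointers that lead to sampled nodes. They also
suggest changing the hash function to support other kinds of matching. Our
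loop can be seen as a version of their walk that serves all lengths at once.
Making a small hash table exact on a known set, by listing its errors
separately, is a familiar device, used for example by Chikhi and
Rizk~\cite{CR}. So is storing the counts of frequent patterns explicitly (see,
e.g.,~\cite{Bals}).

\section{Background}
\label{sec:background}

As in~\cite{GMV}, we use a word RAM with words of $w=\Omega(\log n)$ bits, and
each character of a pattern is an integer that fits in a word. The text is
over any ordered alphabet and may contain repeated characters, as may the
pattern. Logarithms are binary, and we assume $n$ exceeds a suitable constant
depending on $c$.

\myparagraph{Static dictionaries}
We use the perfect hashing scheme of Fredman, Koml\'os and
Szemer\'edi~\cite{FKS}.

\begin{theorem}
\label{thm:fks}
A set of $k$ keys from $\{0,\dots,u-1\}$, each with a $b$-bit value, where
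$\log u+b=\Oh{w}$, can be stored in $\Oh{(k+1)(\log u+b)}$ bits so that in
constant worst-case time we can test whether a key is present and, if it is,
retrieve its value.
\end{theorem}

\myparagraph{Small sets of integers}
To sort the pattern, and for nothing else, we use a result of
P\u{a}tra\c{s}cu and Thorup~\cite{PT}.

\begin{theorem}
\label{thm:pt}
A set of $w^{\Oh{1}}$ integers of $w$ bits can be maintained in linear space
so that inserting an integer, and counting the elements smaller than a given
integer, take constant time.
\end{theorem}

\section{An Encoding for Checking a Match}
\label{sec:checking}

Throughout the paper we set
\[
  \tau=\left\lfloor\frac{\log n}{2\log\log n}\right\rfloor
  \qquad\text{and}\qquad
  \ell=\lfloor\log^c n\rfloor+\tau .
\]
Thus $\tau^\tau\le\sqrt n$, $\ell\ge\log n$ and $\log\ell=\Oh{\log\log n}$.

Given a string $X[1..k]$, sort the positions $1,\dots,k$ by their characters,
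breaking ties by position. Join each position $a$ to the next one $b$ in this
order by an arc, labelled $=$ if $X[a]=X[b]$ and $<$ otherwise. We call this
labelled path the \emph{shape} of $X$, and $k$ its \emph{length}. For example,
the shape of $4,4,9,1$ is
$4\xrightarrow{<}1\xrightarrow{=}2\xrightarrow{<}3$.

By transitivity, the $k-1$ relations on the arcs determine all comparisons
between characters of $X$. Hence $Y[1..k]$ matches $X$ if and only if it
satisfies these relations, and if and only if it has the same shape. We can
build the shape of a pattern $P[1..m]$ with $m\le\ell$ in $\Oh{m}$ time: we
replace its characters by their ranks using Theorem~\ref{thm:pt}, and apply a
stable counting sort.

\begin{lemma}
\label{lem:check}
There is a structure of $\Oh{n\log\log n}$ bits that, given an integer $i$ and
the shape of a pattern $P[1..m]$ with $m\le\ell$, decides in $\Oh{m}$ time
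whether $P$ occurs at position $i$ of $S$.
\end{lemma}

\begin{proof}
For $0\le j<n/\ell$, store the window $S[j\ell+1..\min(n,(j+2)\ell)]$ with each
character replaced by its rank among the distinct characters of that window.
This takes $\Oh{n\log\ell}$ bits. If $1\le i\le n-m+1$, then window
$\lfloor(i-1)/\ell\rfloor$ contains $S[i..i+m-1]$, and we test the $m-1$
relations on its ranks. Otherwise we answer no.
\end{proof}

\section{Adding an Index}
\label{sec:index}

It remains to compute the number of occurrences and one position, under the
promise that the pattern occurs. If the promise is broken,
Lemma~\ref{lem:check} will reject whatever position we find.

For a shape $X$, let $\Occ(X)$ be the set of starting positions of the
substrings of $S$ with that shape. Let $\cnt(X)$ be the size of this set and
$\first(X)$ its minimum. Let $U$ be the set of shapes of the substrings of $S$
with length between $1$ and $\ell$, so $|U|\le n\ell$.

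\myparagraph{Two operations}
If $X\in U$ has length $|X|\ge2$, let $X^-$ be the shape obtained by deleting
the last character from any string of shape $X$. Then
$\Occ(X)\subseteq\Occ(X^-)$. We call $X\in U$ a \emph{head} if $|X|=1$ or this
inclusion is strict. (Heads correspond to the first points on the edges of an
order-preserving suffix tree.) By definition,
\begin{equation}
\label{eq:minus}
  \Occ(X^-)=\Occ(X)\qquad\text{if $X$ is not a head.}
\end{equation}

If $X\in U$ and $i=\first(X)>1$, let $X^+$ be the shape of $S[i-1..i+|X|-1]$.
It occurs at $i-1$, and an earlier occurrence would give an occurrence of $X$
before $i$. Therefore
\begin{equation}
\label{eq:plus}
  \first(X^+)=\first(X)-1 .
\end{equation}

\begin{lemma}
\label{lem:heads}
There are fewer than $2n$ heads.
\end{lemma}

\begin{proof}
Suppose distinct heads $X$ and $Y$, with $|X|\le|Y|$, occur at a common
position. Then $|X|<|Y|$ and $X$ is obtained from $Y$ by deleting final
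characters, so $\Occ(Y)\subsetneq\Occ(Y^-)\subseteq\Occ(X)$. Thus the
occurrence sets of the heads are distinct non-empty subsets of
$\{1,\dots,n\}$, and any two are nested or disjoint. Such a family has at most
$2n-1$ members.
\end{proof}

\myparagraph{Marked shapes}
By Lemma~\ref{lem:heads}, there is a residue $r$ such that at most $2n/\tau$
heads $X$ have $\first(X)\equiv r\pmod\tau$. We \emph{mark}
\begin{enumerate}
\item[(a)] these heads;
\item[(b)] the shapes $X\in U$ with $\first(X)=1$, of which there are at most
  $\ell$;
\item[(c)] the shapes in $U$ of length at most $\tau$, of which there are at
  most $\tau\cdot\tau^\tau\le\tau\sqrt n$, since every shape of length $k$ is
  that of a string over $\{1,\dots,k\}$.
\end{enumerate}
These are $\Oh{n/\tau}$ shapes in all. We will mark a few more in the next
section, and the rest of this section holds whichever further shapes are
marked.

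\myparagraph{The walk}
Start with $W$ equal to the shape of $P$ and with $t=0$. In each \emph{round},
apply the first of these rules that fits.
\begin{enumerate}
\item If $W$ is marked, stop with the candidate position $\first(W)+t$.
\item If $W$ is a head, replace $W$ by $W^+$ and increase $t$ by one.
\item Otherwise, replace $W$ by $W^-$.
\end{enumerate}
The candidate count is $\cnt(W)$ at the start of the first round that uses
rule~1 or rule~2. The rules are well defined for $W\in U$, because an unmarked
shape has $\first(W)>1$ by (b) and $|W|\ge2$ by (c).

\begin{lemma}
\label{lem:walk}
If $P[1..m]$ occurs in $S$ and $m\le\log^c n$, then $W$ always belongs to $U$,
the walk stops within $3m$ rounds, and the candidates are the leftmost
occurrence of $P$ and the number of its occurrences.
\end{lemma}

\begin{proof}
Let $i$ be the leftmost occurrence of $P$. We claim that, throughout,
\[
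  W\in U,\qquad \first(W)=i-t,\qquad |W|\le m+t,\qquad t<\tau .
\]
This holds initially, and rule~3 preserves it by~\eqref{eq:minus}. Rule~2
preserves the second condition by~\eqref{eq:plus}, and clearly also the third.
Once it has been applied $t$ times, we have met unmarked heads with leftmost
occurrences $i,i-1,\dots,i-t+1$. By (a), none of these consecutive integers is
congruent to $r$ modulo $\tau$, so $t<\tau$. Hence $|W|\le m+t\le\ell$ and
$W\in U$, proving the claim.

It follows that rule~1 yields $i$. The candidate count is also correct, since
only rule~3 is applied before it is read, and rule~3 does not change $\Occ(W)$.

If $m\le\tau$, the walk stops in its first round by (c). Otherwise, rule~2 is
applied fewer than $\tau<m$ times. The length of $W$ starts at $m$ and stays
positive, so rule~3 is applied fewer than $2m$ times.
\end{proof}

\myparagraph{An example}
Let $S=2,7,4,4,9,1,5,8,3,6$ and $P=1,3,4,2$. We name shapes by strings that
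have them and, for illustration, suppose that only the last shape we meet is
marked. Both $1342$ and $123$ occur only at position $6$, so the first round
deletes a character. Since $12$ occurs four times, $123$ is a head. We record
its count, $1$, and move to $4123$, the shape of $S[5..8]$. This is also a
head, as it occurs once and $312$ occurs twice, so we move to $25134$, the
shape of $S[4..8]$. Its leftmost occurrence is $4$ and now $t=2$, so the
candidate position is $6$.

\section{Achieving $\Oh{m}$ Query Time}
\label{sec:fast}

We are ready for the main result, which is the theorem of Gagie, Manzini and
Venturini~\cite{GMV} with the addition that the position reported is the
leftmost one.

\begin{theorem}
\label{thm:main}
For every constant $c\ge1$, every string $S[1..n]$ has an encoding of
$\Oh{n\log\log n}$ bits from which, for any pattern $P[1..m]$ with
$m\le\log^c n$, we can compute in $\Oh{m}$ worst-case time the number of
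order-preserving occurrences of $P$ in $S$ and, if there are any, the position
of the leftmost one.
\end{theorem}

To prove it, we make each round of the walk take constant time.

\myparagraph{Fingerprints}
For a shape $X$ of length at most $\ell$, read its adjacency matrix as a number
in base $3$:
\[
  \code(X)=\sum_{\text{arcs }a\to b\text{ of }X} e_{ab}\,3^{a\ell+b},
\]
where $e_{ab}$ is $1$ for the label $=$ and $2$ for the label $<$. The code
determines the labelled arcs, so distinct shapes have distinct codes. All codes
are less than $3^{\ell^2+\ell+1}\le2^{4\ell^2}$.

Say that two distinct shapes in $U$ \emph{collide} modulo a prime if their
codes are congruent modulo that prime. There are at most $(n\ell)^2/2$ pairs,
and each collides modulo fewer than $4\ell^2$ primes, since these all divide
the difference of its codes. By averaging, for every $M$, one of the first $M$
primes has fewer than $2n^2\ell^4/M$ colliding pairs. The $M$th prime is
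$\Oh{M\log M}$, so taking $M=2n^2\ell^4$ and $M=4n\ell^5$ gives
\begin{itemize}
\item a prime $p=n^{\Oh{1}}$ modulo which there are no collisions;
\item a prime $q=\Oh{n\ell^6}$ modulo which fewer than $n/\ell$ shapes are
  involved in collisions.
\end{itemize}
We store $p$ and $q$, and the residues of $3^0,3^1,\dots,3^{\ell^2+\ell}$
modulo both, in $\Oh{\ell^2\log n}=o(n)$ bits.

\myparagraph{Updating the shape}
During a query we keep $W$ as a doubly linked list, together with its length
and the residues of $\code(W)$ modulo $p$ and $q$. Node $a$ is kept in cell
$a-t$ of an array of $\Oh{m}$ cells, so we can access any node directly, and
increasing $t$ adds one to the name of every node. Adding or removing an arc
changes the code by one term, so it takes constant time.

To obtain $W^-$, we remove node $|W|$ and its arcs. If it had two neighbours we
join them by an arc, labelled $=$ exactly when both removed arcs were.

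To obtain $W^+$, we need the one or two labelled arcs of $W^+$ incident to
node~$1$. We call these the \emph{hint} of $W$; they take $\Oh{\log\ell}$ bits.
We add one to the name of every node, which multiplies the code by
$3^{\ell+1}$. We then insert node~$1$ with the arcs in the hint and, if it has
two neighbours, remove the arc between them.

Both procedures are correct because adding or removing a character does not
affect the sorted order of the other positions. Both take constant time.

\myparagraph{The two tables}
In addition to (a)--(c), we mark
\begin{enumerate}
\item[(d)] the shapes involved in a collision modulo $q$, of which there are
  fewer than $n/\ell$;
\item[(e)] the shapes $X\in U$ with $\cnt(X)>\ell^2$, of which there are at most
  $n/\ell^2$ of each length and hence at most $n/\ell$ in all.
\end{enumerate}
The number of marked shapes is still $\Oh{n/\tau}$.

Table $A$ stores $\first(X)$ and $\cnt(X)$ under the key $\code(X)\bmod p$, for
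every marked shape $X$. By Theorem~\ref{thm:fks}, it takes
$\Oh{(n/\tau)\log n}=\Oh{n\log\log n}$ bits.

Table $B$ stores $\cnt(X)$ and the hint of $X$ under the key $\code(X)\bmod q$,
for every unmarked head $X$. It has fewer than $2n$ entries by
Lemma~\ref{lem:heads}, its keys are distinct by (d), and its values take
$\Oh{\log\ell}$ bits by (e). To shorten the keys as well, we cut
$\{0,\dots,q-1\}$ into $\Oh{n/\ell}$ intervals of length at most $\ell^7$. Each
interval gets its own dictionary from Theorem~\ref{thm:fks}, whose keys are
offsets within the interval. These dictionaries take $\Oh{n\log\ell}$ bits in
total, and an array of pointers to them takes $\Oh{(n/\ell)\log n}=\Oh{n}$
bits.

For any $W\in U$, the lookup in $A$ succeeds if and only if $W$ is marked,
because there are no collisions modulo $p$. If $W$ is unmarked, then by (d) no
other shape in $U$ has its residue modulo $q$, so the lookup in $B$ succeeds if
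and only if $W$ is a head. Thus two lookups tell us which rule applies and
supply all the information needed to apply it.

\myparagraph{Query algorithm}
The encoding consists of the structure of Lemma~\ref{lem:check}, the primes and
powers, and the tables $A$ and $B$, for a total of $\Oh{n\log\log n}$ bits.

Given $P$, we build its shape and the two residues of its code in $\Oh{m}$
time. We run the walk on a copy of the shape, using the tables, for at most
$3m$ rounds of constant time each. We give up if it has not stopped by then, or
if an update is impossible, meaning that the hint does not fit the current list
or the length would leave the range $1,\dots,\ell$. If the walk stops, we test
the candidate position with Lemma~\ref{lem:check}. If the test succeeds, we
report the candidate position and count. In all other cases we report that
there are no occurrences. The total time is $\Oh{m}$.

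If $P$ occurs, then by Lemma~\ref{lem:walk} every shape we look up is in $U$,
so the tables simulate the walk exactly and both answers are correct. If $P$
does not occur, the tables may mislead us, but no position can pass the test.
This proves Theorem~\ref{thm:main}.\qed

\section{Space Lower Bound}
\label{sec:lower}

Gagie, Manzini and Venturini~\cite{GMV} also showed that the space bound is
optimal. The following is their argument, recast as a direct count.

\begin{theorem}
\label{thm:lower}
If $\log\sigma=\Omega(\log\log n)$, then an encoding that decides whether
patterns of length $m=\lfloor\log n\rfloor$ occur in a string $S[1..n]$ over
$\{1,\dots,\sigma\}$ needs $\Omega(n\log\log n)$ bits in the worst case.
\end{theorem}

\begin{proof}
Let $s=\min(\sigma,\lfloor m/2\rfloor)$. A \emph{block} is a string of length
$m$ over $\{1,\dots,s\}$ that begins with $1,2,\dots,s$. There are at least
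$s^{m/2}$ blocks, and no two of them match, since each uses all $s$ characters.
Consider the texts made of $b=\lfloor n/m\rfloor$ blocks and padded with $1$s.
The encoding of such a text determines which blocks occur in it, and at most
$n$ do, so at most $n^b$ of these texts share an encoding. Hence there are at
least $(s^{m/2}/n)^b$ encodings, and the logarithm of this number is
$b\,(\frac m2\log s-\log n)=\Omega(n\log\log n)$.
\end{proof}

\section{Conclusion}

We have shown that the optimal-space encoding for order-preserving matching of
short patterns can be obtained from static hashing and one walk along leftmost
occurrences. As in~\cite{GMV}, building the encoding only requires comparing
characters at distance $\Oh{\log^c n}$, since everything we store is determined
by the shapes of the substrings of length at most $2\ell$. The analysis of the
walk uses little about order-preserving matching beyond the facts that matching
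strings have matching substrings and that there are few short shapes. It may
therefore be useful for other kinds of matching that admit rolling
fingerprints.

\end{document}
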